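\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,enumerate}

\theoremstyle{plain}\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\A{\mathbb A}\def\P{\mathbb P}\def\O{\mathcal O}\def\L{\Lambda}
\def\Op#1{\textup{(Op#1)}}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Bott varieties up to $\A^1$-homotopy]{Classification of Bott varieties up to $\A^1$-homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify Bott varieties over an arbitrary field up to $\A^1$-weak equivalence. A Bott variety carries an affine space bundle whose total space is a quotient of $\SL_2^n$ by a torus. We prove that every graded isomorphism between the Chow rings of two Bott varieties comes from an isomorphism of these affine schemes over $\Z$, obtained by composing four explicit operations.

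On complex points the same construction gives diffeomorphisms that commute with complex conjugation. We also determine which linear combinations of Chern numbers are $\A^1$-homotopy invariants, and show that in every dimension at least three $\A^1$-weak equivalence does not imply $\A^1$-$h$-cobordism.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

A variety $X$ over a field $k$ is a \emph{Bott variety} if it sits at the top of a tower
\begin{equation}\label{tower}
X=X_n\stackrel{\P^1}\longrightarrow X_{n-1}\stackrel{\P^1}\longrightarrow\cdots\stackrel{\P^1}\longrightarrow X_1\stackrel{\P^1}\longrightarrow X_0=\Spec k
\end{equation}
in which $X_i=\P(\O\oplus L_{i-1})$ for a line bundle $L_{i-1}$ on $X_{i-1}$. It is a smooth projective toric variety. Its complex points form a Bott manifold in the sense of Grossberg and Karshon~\cite{GK}, and its real points form a real Bott manifold.

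Both kinds of manifolds are classified by cohomology. Kamishima and Masuda~\cite{KM} proved this in the real case with $\Z/2$ coefficients. Choi, Masuda and Oum~\cite{CMO} then showed that every isomorphism of these rings is induced by an affine diffeomorphism. In the complex case, Choi, Hwang and Jang~\cite{CHJ}, building on Ishida~\cite{Is1,Is2}, proved that every isomorphism of integral cohomology rings is induced by a diffeomorphism. The corresponding statement for all toric manifolds is false, even up to homotopy~\cite{FGIL}.

The maps in these theorems are topological and have no meaning over other fields. The algebraic substitute for homotopy equivalence is the $\A^1$-weak equivalence of Morel and Voevodsky~\cite{MV}. Asok and Morel~\cite{AM} posed the problem of classifying smooth proper varieties up to this relation. They solved it for rational surfaces over an algebraically closed field, where the $\A^1$-fundamental sheaf $\pi_1^{\A^1}$ is a complete invariant. Asok, Kebekus and Wendt~\cite{AKW} treated $\P^1$-bundles over $\P^2$. To our knowledge the problem has remained open for Bott varieties of dimension three or more, outside special families.

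When are two Bott varieties $\A^1$-weakly equivalent? In Section~\ref{sect:bott} we encode a tower \eqref{tower} by a \emph{Bott system} $\Sigma$, which is an integer triangular matrix written without coordinates. It determines a scheme $X(\Sigma)$ over $\Z$ and an $\A^n$-bundle $Y(\Sigma)\to X(\Sigma)$ whose total space is affine. We call $Y(\Sigma)$ the \emph{affine model}. In Section~\ref{sect:ops} we define four operations on Bott systems, and we call the equivalence relation they generate \emph{Bott equivalence}.

\begin{theo}\label{main}
Let $k$ be a field. For two Bott systems $\Sigma$ and $\Sigma'$, the following conditions are equivalent.
\begin{enumerate}[(1)]
\item $\Sigma$ and $\Sigma'$ are Bott equivalent.
\item $Y(\Sigma)$ and $Y(\Sigma')$ are isomorphic schemes over $\Z$.
\item $X(\Sigma)_k$ and $X(\Sigma')_k$ are $\A^1$-weakly equivalent.
\item The graded rings $\CH^*(X(\Sigma)_k)$ and $\CH^*(X(\Sigma')_k)$ are isomorphic.
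\end{enumerate}
If $k$ is infinite and perfect, they are also equivalent to
\begin{enumerate}[(1)]
\setcounter{enumi}{4}
\item $\pi_1^{\A^1}(X(\Sigma)_k)$ and $\pi_1^{\A^1}(X(\Sigma')_k)$ are isomorphic sheaves of groups.
\end{enumerate}
Furthermore, each graded isomorphism $\CH^*(X(\Sigma)_k)\to\CH^*(X(\Sigma')_k)$ is induced by an isomorphism $Y(\Sigma')\to Y(\Sigma)$ over $\Z$, and hence by an $\A^1$-weak equivalence.
\end{theo}

Because the isomorphisms have integer coefficients, they treat the real and the complex points at once. This gives an equivariant strengthening of the theorem of~\cite{CHJ}.

\begin{coro}\label{conj}
Every graded ring isomorphism between the integral cohomology rings of two Bott manifolds is induced by a diffeomorphism that commutes with complex conjugation.
\end{coro}

The method is that of Choi, Masuda and Oum~\cite{CMO}. They solve the equation $x^2=\alpha x$ in cohomology and use its solutions to factor a ring isomorphism into elementary operations. They then realize each operation by an explicit equivariant automorphism of the torus $(S^1)^n$ that covers the manifold. We replace $(S^1)^n$ and its deck group $(\Z/2)^n$ by $\SL_2^n$ and a split torus of rank $n$.

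Over $\Z$ two new points arise. The equation $x^2=\alpha x$ is no longer linear in $x$, and we must turn each of its solutions into a unimodular pair of polynomials (Lemma~\ref{coprime}). There are also isomorphisms that respect no tower structure. We obtain these from the symmetry between the left and right actions on $\SL_2$. The proofs do not use the results of \cite{CHJ,Is1,Is2}.

One of the operations changes the first Chern class. This lets us answer the $\A^1$-analogue of Hirzebruch's question on the invariance of Chern numbers, whose topological form was settled by Kotschick~\cite{Ko}. Write $\chi_p(X)=\chi(X,\Omega^p_X)$.

\begin{theo}\label{chern}
A rational linear combination of Chern numbers of $n$-dimensional smooth complex projective varieties is invariant under $\A^1$-weak equivalence if and only if it is a linear combination of $\chi_0,\dots,\chi_n$.
\end{theo}

The $\A^1$-weak equivalences between rational surfaces in \cite{AM} come from $\A^1$-$h$-cobordisms, and \cite{AKW} compares the two relations for $\P^1$-bundles over $\P^2$. In general they differ.

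\begin{coro}\label{hcob}
Over every field and in every dimension $n\ge3$, there are two smooth projective toric varieties that are $\A^1$-weakly equivalent but not $\A^1$-$h$-cobordant. For $n=3$ they can be taken to be Bott varieties.
\end{coro}

Section~\ref{sect:bott} describes $X(\Sigma)$, its Chow ring and its affine model. Section~\ref{sect:ops} introduces the operations, and Section~\ref{sect:affine} realizes them by isomorphisms of affine models. In Section~\ref{sect:chow} we factor an arbitrary isomorphism of Chow rings into these operations and complete the proof of Theorem~\ref{main}. Corollary~\ref{conj} is proved in Section~\ref{sect:points}, and Theorem~\ref{chern} and Corollary~\ref{hcob} in Section~\ref{sect:num}.

\section{Bott varieties and their Chow rings}\label{sect:bott}

Let $\L$ be a free abelian group of rank $n$.

\begin{defi}
A \emph{Bott system} in $\L$ is a sequence
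\[
\Sigma=\bigl((y_1,\alpha_1),\dots,(y_n,\alpha_n)\bigr)
\]
of pairs of elements of $\L$ with $y_i\equiv\alpha_i \pmod{2\L}$, such that
\begin{enumerate}[(i)]
\item the elements $p_i=(y_i+\alpha_i)/2$ form a basis of $\L$, and
\item $\alpha_i\in\L_{i-1}$ for every $i$, where $\L_i=\Z p_1+\dots+\Z p_i$ and $\L_0=0$.
\end{enumerate}
We put $q_i=(y_i-\alpha_i)/2=p_i-\alpha_i$. The \emph{height} of a non-zero $x\in\L\otimes\Q$ is the least $i$ with $x\in\L_i\otimes\Q$.
\end{defi}

The coefficients of the $\alpha_j$ in the basis $p_1,\dots,p_n$ form a strictly upper triangular integer matrix. Its reduction modulo $2$ is a Bott matrix in the sense of \cite{CMO}.

Let $T=\Spec\Z[\L]$ be the split torus with character group $\L$. It acts on $(\A^2\setminus0)^n$ so that the coordinates $a_i,b_i$ of the $i$-th factor have degrees $p_i,q_i$. Any choice of one element from each pair $\{p_i,q_i\}$ is a basis of $\L$, so the action is free. We set
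\[
X(\Sigma)=(\A^2\setminus0)^n/T.
\]
This is the usual quotient presentation of a Bott tower \cite{GK}, and every tower \eqref{tower} arises in this way. Each $\lambda\in\L$ defines a line bundle $\O(\lambda)$ whose local sections are the functions of degree $\lambda$. The $i$-th stage of the tower is the projectivization of $\O\oplus\O(\alpha_i)$.

Let $I(\Sigma)\subset\Sym\L$ be the ideal generated by $p_1q_1,\dots,p_nq_n$, and put
\[
H=H(\Sigma)=\Sym\L/I(\Sigma).
\]
By the projective bundle formula, $\lambda\mapsto c_1(\O(\lambda))$ identifies $H$ with $\CH^*(X(\Sigma)_k)$ for every field $k$. After doubling degrees it also identifies $H$ with $H^*(X(\Sigma)(\C);\Z)$. In $H$ we have
\begin{equation}\label{rel}
p_i^2=\alpha_ip_i,\qquad y_i^2=\alpha_i^2 .
\end{equation}
The square-free monomials in $p_1,\dots,p_n$ form a $\Z$-basis of $H$. In particular $H$ is torsion-free. The subring $H_i$ generated by $\L_i$ is the ring of the system formed by the first $i$ pairs, and $H_i=H_{i-1}\oplus p_iH_{i-1}$.

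The following lemma is the integral counterpart of the description of eigen-elements in \cite[Section 6]{CMO}. Similar computations appear in \cite{CMM,CHJ,Is1}.

\begin{lemm}\label{zero}
Let $u,v\in\L\otimes\Q$ be non-zero with $uv=0$ in $H\otimes\Q$. Then $u$ and $v$ have the same height $i$. If $u=cp_i+u_0$ and $v=dp_i+v_0$ with $u_0,v_0\in\L_{i-1}\otimes\Q$, then
\begin{equation}\label{zeroeq}
du_0+cv_0+cd\,\alpha_i=0\qquad\text{and}\qquad u_0v_0=0 .
\end{equation}
\end{lemm}

\begin{proof}
Let $i$ be the larger of the two heights, and write $u$ and $v$ as above. By \eqref{rel},
\[
0=uv=p_i(du_0+cv_0+cd\,\alpha_i)+u_0v_0 ,
\]
which gives \eqref{zeroeq}. If $d=0$, then $c\ne0$ and the first equation gives $v=0$, a contradiction. In the same way $c\neq 0$.
\end{proof}

We now construct the affine model, which is an instance of Jouanolou's device~\cite{Jo}. For $y,\alpha\in\L$ with $y\equiv\alpha\pmod{2\L}$, put $p=(y+\alpha)/2$ and $q=(y-\alpha)/2$, and let
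\[
R[y,\alpha]=\Z[a,b,a^*,b^*]/(aa^*+bb^*-1).
\]
We grade this ring by $\L$, giving $a,b,a^*,b^*$ the degrees $p,q,-p,-q$. It is the coordinate ring of $\SL_2$. Permuting the four variables gives graded isomorphisms
\begin{equation}\label{sym}
R[y,\alpha]\cong R[\alpha,y],\qquad R[y,\alpha]\cong R[-y,\alpha].
\end{equation}
The first exchan$\mspace{0mu}$ges $b$ and $b^*$. The second sends $(a,b,a^*,b^*)$ to $(b^*,a^*,b,a)$. Set
\[
R_i=\bigotimes_{j\le i}R[y_j,\alpha_j],\qquad R(\Sigma)=R_n,\qquad Y(\Sigma)=\Spec R(\Sigma)_0 ,
\]
where $R(\Sigma)_0$ is the part of degree zero.

\begin{lemm}\label{model}
There is a Zariski locally trivial $\A^n$-bundle $Y(\Sigma)\to X(\Sigma)$, under which $\O(\lambda)$ pulls back to the module $R(\Sigma)_\lambda$. Over any field it is an $\A^1$-weak equivalence and induces an isomorphism of Chow rings.
\end{lemm}

\begin{proof}
Forgetting the $a_i^*$ and $b_i^*$ gives an equivariant map $\Spec R(\Sigma)\to(\A^2\setminus0)^n$. So $T$ acts freely on the affine scheme $\Spec R(\Sigma)$. Hence the quotient is $Y(\Sigma)$, and the quotient map is a $T$-torsor.

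Consider a chart of $X(\Sigma)$ on which, for each $i$, a chosen one of $a_i,b_i$ is invertible. The torsor $(\A^2\setminus0)^n\to X(\Sigma)$ is trivial over it. The equation $a_ia_i^*+b_ib_i^*=1$ determines one of $a_i^*,b_i^*$ and leaves the other free. So $Y(\Sigma)$ is a product with $\A^n$ over this chart. The last sentence of the lemma holds for all such bundles \cite{MV}.
\end{proof}

\section{Four operations}\label{sect:ops}

We define four operations on Bott systems in a fixed lattice $\L$. Each of them preserves the ideal $I(\Sigma)$, and its inverse is an operation of the same kind.

\subsection*{Operation \Op1}
If $\alpha_{i+1}\in\L_{i-1}$, interchange the $i$-th and $(i+1)$-st pairs. By repeating this, a pair $(y_j,\alpha_j)$ with $j>r$ and $\alpha_j\in\L_r$ can be moved to position $r+1$.

\subsection*{Operation \Op2}
Replace $y_i$ by $-y_i$. This replaces $(p_i,q_i)$ by $(-q_i,-p_i)$.

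\subsection*{Operation \Op3}
Keep $y_i$, and replace $\alpha_i$ by any $\beta\in\L_{i-1}$ such that
\[
\beta\equiv\alpha_i\pmod{2\L}\qquad\text{and}\qquad\beta^2=\alpha_i^2\ \text{ in }H .
\]
The elements
\begin{equation}\label{uv}
u=(\alpha_i+\beta)/2,\qquad v=(\alpha_i-\beta)/2
\end{equation}
lie in $\L_{i-1}$ and satisfy $uv=0$ in $H_{i-1}$. The operation replaces $p_i$ by $p_i-v$ and $p_iq_i$ by $p_iq_i+uv$. So it preserves $I(\Sigma)$ and all the subgroups $\L_j$.

\subsection*{Operation \Op4}
If $y_i=2\alpha_{i+1}$, replace the two pairs $(y_i,\alpha_i),(y_{i+1},\alpha_{i+1})$ by
\[
(2y_{i+1},\alpha_i),\quad(\alpha_{i+1},y_{i+1}).
\]
To check this, write $x=\alpha_{i+1}$ and $z=y_{i+1}$. Since $\alpha_i\equiv y_i\equiv 0\pmod{2\L}$, we have $\alpha_i=2\delta$ with $\delta\in\L_{i-1}$. The operation is
\begin{equation}\label{op4}
(2x,2\delta),\ (z,x)\quad\longmapsto\quad(2z,2\delta),\ (x,z).
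\end{equation}
It fixes $p_{i+1}=(x+z)/2$ and replaces $p_i=x+\delta$ by $z+\delta=2p_{i+1}-p_i+2\delta$. So the result is a Bott system. It replaces $p_iq_i$ by $p_iq_i+4p_{i+1}q_{i+1}$ and changes the sign of $p_{i+1}q_{i+1}$. So the ideal is unchanged.

\medskip
The operations \Op1 and \Op3 are the switching and twisting of \cite{CHJ}.

\begin{defi}
Bott systems in lattices $\L$ and $\L'$ are \emph{Bott equivalent} if, after some identification of $\L$ with $\L'$, they are connected by finitely many of the operations \Op1--\Op4.
\end{defi}

\begin{exam}
The system with $\alpha_1=0$ and $\alpha_2=mp_1$ defines the Hirzebruch surface $\mathbb F_{|m|}$. Since $p_1^2=0$, the operation \Op3 changes $m$ by any even number. For $m=1$ we have $y_1=2\alpha_2$, so \Op4 applies. It changes the set $\{\pm y_1,\pm y_2\}$, which the other three operations preserve. So \Op4 is not a composite of the others.
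\end{exam}

\begin{exam}\label{threefold}
Let $\alpha_1=\alpha_2=0$ and $\alpha_3=sp_1+tp_2$. Then $X(\Sigma)=\P(\O\oplus\O(s,t))$ over $\P^1\times\P^1$, and $\alpha_3^2=2st\,p_1p_2$. So \Op3 replaces $(s,t)$ by any pair with the same product and the same residues modulo $2$. For instance, it takes $(1,15)$ to $(3,5)$.
\end{exam}

\section{Isomorphisms of affine models}\label{sect:affine}

The aim of this section is the following proposition, which yields the implication $(1)\Rightarrow(2)$ of Theorem~\ref{main}.

\begin{prop}\label{realize}
If two Bott systems $\Sigma,\Sigma'$ in $\L$ are connected by the operations \Op1--\Op4, then $R(\Sigma)$ and $R(\Sigma')$ are isomorphic as $\L$-graded rings.
\end{prop}

We need one notion and two lemmas.

\begin{defi}
Let $S$ be a commutative $\L$-graded ring. A pair $(u,v)\in\L\times\L$ is \emph{unimodular in $S$} if there are $f\in S_u$ and $g\in S_v$ that generate the unit ideal.
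\end{defi}

In that case, taking homogeneous components gives $f^*\in S_{-u}$ and $g^*\in S_{-v}$ with
\begin{equation}\label{bezout}
ff^*+gg^*=1 .
\end{equation}
We may replace $f$ by $f^*$ or by a power of either, and likewise for $g$. Therefore
\begin{equation}\label{powers}
\text{if $(u,v)$ is unimodular, so is $(cu,dv)$ for all $c,d\in\Z$.}
\end{equation}

\begin{lemm}\label{twist}
Suppose that $(u,v)$ is unimodular in $S$ and that $y\equiv u+v\pmod{2\L}$. Then $S\otimes R[y,u+v]$ and $S\otimes R[y,u-v]$ are isomorphic as graded $S$-algebras.
\end{lemm}

\begin{proof}
Let $a,b,a^*,b^*$ be the generators of $R[y,u+v]$, and let $p,q$ be the degrees of $a,b$. Then $p-q=u+v$. With $f,g,f^*,g^*$ as in \eqref{bezout}, put
\begin{equation}\label{subst}
\begin{aligned}
\tilde a&=g^*a+fb, &\qquad \tilde a^*&=ga^*+f^*b^*,\\
\tilde b&=-f^*a+gb, & \tilde b^*&=-fa^*+g^*b^* .
\end{aligned}
\end{equation}
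Both substitutions have determinant $1$, and expanding gives
\[
\tilde a\tilde a^*+\tilde b\tilde b^*=aa^*+bb^*.
\]
The elements $\tilde a$ and $\tilde b$ are homogeneous of degrees $p-v=q+u$ and $p-u=q+v$, and $\tilde a^*,\tilde b^*$ have the opposite degrees. The degrees of $\tilde a$ and $\tilde b$ have sum $y$ and difference $u-v$. So these four elements present $S\otimes R[y,u+v]$ as $S\otimes R[y,u-v]$.
\end{proof}

The next lemma says that if the Euler class of $\O(u)\oplus\O(v)$ vanishes, then this bundle has a nowhere vanishing section on the affine model, already over $\Z$. Its topological counterpart is Ishida's theorem on decomposable rank two bundles \cite[Theorem 3.1]{Is1}.

\begin{lemm}\label{coprime}
If $u,v\in\L_i$ and $uv=0$ in $H$, then $(u,v)$ is unimodular in $R_i$.
\end{lemm}

\begin{proof}
We use induction on $i$. If $u=0$ or $v=0$, the element $1$ of degree zero suffices. Otherwise $u$ and $v$ have the same height by Lemma~\ref{zero}, and we may assume that this height is $i$. Write $u=cp_i+u_0$ and $v=dp_i+v_0$. By \eqref{powers} we may assume that $c,d>0$.

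Let $e=\gcd(c,d)$, and write $c=ec'$ and $d=ed'$. The first equation of \eqref{zeroeq} becomes
\[
d'u_0+c'v_0+ec'd'\alpha_i=0 .
\]
Since $c'$ and $d'$ are coprime, there are $s,t\in\L_{i-1}$ with
\[
u_0=c's,\qquad v_0=-d't,\qquad t=s+e\alpha_i .
\]
As $\alpha_i=p_i-q_i$, it follows that
\begin{equation}\label{degs}
u/c'=ep_i+s=eq_i+t,\qquad v/d'=ep_i-t=eq_i-s .
\end{equation}

The second equation of \eqref{zeroeq} gives $st=0$, because $H$ is torsion-free. By induction there are $f,g,f^*,g^*\in R_{i-1}$ of degrees $s,t,-s,-t$ satisfying \eqref{bezout}. Put
\[
F=fa_i^e+gb_i^e,\qquad G=-g^*a_i^e+f^*b_i^e .
\]
By \eqref{degs}, $F$ and $G$ are homogeneous of degrees $u/c'$ and $v/d'$. Moreover
\[
f^*F-gG=a_i^e,\qquad g^*F+fG=b_i^e .
\]
Since $a_i$ and $b_i$ generate the unit ideal, so do $a_i^e$ and $b_i^e$, and hence so do $F$ and $G$. Now \eqref{powers} shows that $(u,v)$ is unimodular.
\end{proof}

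\begin{exam}
For the move from $(1,15)$ to $(3,5)$ in Example~\ref{threefold}, we have $u=2(p_1+5p_2)$ and $v=-p_1+5p_2$. A unimodular pair of these degrees is
\[
(a_1a_2^5+b_1b_2^5)^2,\qquad a_1^*b_2^5-b_1^*a_2^5 .
\]
\end{exam}

\begin{proof}[Proof of Proposition~\ref{realize}]
It is enough to treat a single operation.

\medskip
\emph{The operations \Op1 and \Op2.} For \Op1 we interchange two tensor factors. For \Op2 we use the second isomorphism in \eqref{sym}.

\medskip
\emph{The operation \Op3.} The pair $(u,v)$ of \eqref{uv} is unimodular in $R_{i-1}$ by Lemma~\ref{coprime}. Lemma~\ref{twist} gives
\[
R_{i-1}\otimes R[y_i,\alpha_i]\cong R_{i-1}\otimes R[y_i,\beta],
\]
and we tensor this with the remaining factors.

\medskip
\emph{The operation \Op4.} We use the notation of \eqref{op4}. This time the later factor $S=R[z,x]$ serves as the base. Its generators $a,b$ show that $\bigl((z+x)/2,(z-x)/2\bigr)$ is unimodular in $S$. By \eqref{powers}, so is $(x+z,x-z)$, whose sum and difference are $2x$ and $2z$. Hence \eqref{sym} and Lemma~\ref{twist} give
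\[
S\otimes R[2x,2\delta]\cong S\otimes R[2\delta,2x]\cong S\otimes R[2\delta,2z]\cong S\otimes R[2z,2\delta].
\]
Finally $S\cong R[x,z]$ by \eqref{sym}. We again tensor with the remaining factors.
\end{proof}

\section{Chow ring isomorphisms}\label{sect:chow}

A graded isomorphism $H(\Sigma)\to H(\Sigma')$ is the same thing as an isomorphism of lattices that carries $I(\Sigma)$ to $I(\Sigma')$. So the implication $(4)\Rightarrow(1)$ and the last assertion of Theorem~\ref{main} rest on the following proposition.

\begin{prop}\label{factor}
If $\Sigma$ and $\Sigma'$ are Bott systems in $\L$ with $I(\Sigma)=I(\Sigma')$, then they are connected by the operations \Op1--\Op4.
\end{prop}

In the two lemmas below, $\Sigma$ is a Bott system and $0\le r<n$. We call $x\in\L$ a \emph{root over $\L_r$} if $x\notin\L_r$ and $x^2=\delta^2$ in $H\otimes\Q$ for some $\delta\in\L_r\otimes\Q$. This notion depends only on $I(\Sigma)$ and $\L_r$. The first lemma is a variant of an observation of Choi, Masuda and Murai~\cite{CMM}.

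\begin{lemm}\label{root}
Let $x$ be a root over $\L_r$. If $x$ has height $i$ and $c$ is the coefficient of $p_i$ in $x$, then $2x=cy_i$.
\end{lemm}

\begin{proof}
We have $i>r$, so $u=x+\delta$ and $v=x-\delta$ both have height $i$ and leading coefficient $c$. Since $uv=0$, equation \eqref{zeroeq} gives $u_0+v_0=-c\alpha_i$. Thus $2x=u+v=c(2p_i-\alpha_i)=cy_i$.
\end{proof}

\begin{lemm}\label{odd}
Suppose that $y_i$ is a root over $\L_r$ and that $y_i\notin\L_r+2\L$. By applying \Op3 to the $i$-th pair we can arrange that
\[
\alpha_i=ex,\qquad 2x=y_j
\]
for some odd integer $e$, some $x\in\L$ and some $j$ with $r<j<i$. For this $x$ we have $x\equiv y_i\pmod{2\L}$ and $y_i^2=e^2x^2$. Moreover $x$ has height $j$, and the coefficient of $p_j$ in $x$ is $1$.
\end{lemm}

\begin{proof}
Since $\alpha_i\equiv y_i\pmod{2\L}$, we have $\alpha_i\notin\L_r$. Since $\alpha_i^2=y_i^2$, the element $\alpha_i$ is a root over $\L_r$. By Lemma~\ref{root}, $2\alpha_i=ey_j$, where $j$ is the height of $\alpha_i$ and $e\in\Z$. Here $r<j<i$.

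Suppose that $e$ is even. Then $\beta=(e/2)\alpha_j$ is congruent to $\alpha_i=(e/2)y_j$ modulo $2\L$, and it has the same square. So \Op3 replaces $\alpha_i$ by $\beta\in\L_{j-1}$, and $y_i$ is unchanged. The height drops each time we do this, so we eventually reach an odd $e$.

Then $ey_j\in2\L$ forces $y_j\in2\L$, and we put $x=y_j/2$. The remaining statements follow from $\alpha_i=ex$, from \eqref{rel} and from $y_j=2p_j-\alpha_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{factor}]
Primed symbols refer to $\Sigma'$. All squares are taken in the common ring $H$. Suppose that $r<n$ and that the first $r$ pairs of $\Sigma$ and $\Sigma'$ agree, so that $\L_r=\L'_r$. We shall modify $\Sigma$, keeping these pairs, until the first $r+1$ pairs agree. The proposition then follows by induction on $r$.

Since $\alpha'_{r+1}\in\L_r$, the element $y'_{r+1}$ is a root over $\L_r$. By Lemma~\ref{root} it is a rational multiple of $y_i$ for some $i>r$. In $\L/\L_r$, the element $y'_{r+1}$ is twice a primitive element. The element $y_i=2p_i-\alpha_i$ is either primitive there or twice a primitive element. Hence $y'_{r+1}$ is $\pm y_i$ or $\pm2y_i$, and by \Op2 we may take the sign to be $+$.

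\medskip
\emph{Case 1: $y'_{r+1}=y_i$.} Then $\alpha'_{r+1}\equiv y_i\equiv\alpha_i\pmod{2\L}$, and $(\alpha'_{r+1})^2=y_i^2=\alpha_i^2$. By \Op3 we replace $\alpha_i$ by $\alpha'_{r+1}\in\L_r$. By \Op1 we move the $i$-th pair to position $r+1$.

\medskip
\emph{Case 2: $y'_{r+1}=2y_i$.} Put $z=y_i$. Then $\alpha'_{r+1}=2\delta$ with $\delta\in\L_r$, and $z=p'_{r+1}-\delta$. Therefore
\begin{equation}\label{z}
z\in\L'_{r+1},\qquad z\notin\L_r+2\L,\qquad z^2=\delta^2 .
\end{equation}
By Lemma~\ref{odd} we may assume that
\[
\alpha_i=ex,\qquad y_j=2x,\qquad x\equiv z\!\!\pmod{2\L},\qquad z^2=e^2x^2,
\]
with $e$ odd, $r<j<i$ and $x$ primitive. We claim that
\begin{equation}\label{claim}
e^2x^2=x^2 .
\end{equation}

To prove this we locate $x$ in the system $\Sigma'$. Since $x^2=(\delta/e)^2$, the element $x$ is a root over $\L_r$. By Lemma~\ref{root}, $2x=cy'_l$, where $l>r$ is the height of $x$ in $\Sigma'$ and $c$ is the coefficient of $p'_l$ in $x$.

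The elements $x$ and $z$ have different heights in $\Sigma$, so they are not proportional. As $y'_{r+1}=2z$, this gives $l>r+1$. Now $x\equiv z\pmod{2\L}$ and $z\in\L'_{r+1}$ show that $c$ is even. Since $x$ is primitive, $y'_l=\pm x$.

Thus $y'_l$ is a root over $\L_r$ and does not lie in $\L_r+2\L$. We apply Lemma~\ref{odd} to a copy of $\Sigma'$. It gives an odd $e'$, an index $m$ with $r<m<l$, and an element $w=y'_m/2\in\L$ such that
\[
w\equiv x\equiv z\pmod{2\L},\qquad x^2=(e')^2w^2 .
\]
The coefficient of $p'_m$ in $w$ is $1$, while $z\in\L'_{r+1}$. Hence $m=r+1$ and $w=z$. It follows that
\[
x^2=(e')^2z^2=(ee')^2x^2 .
\]
As $H$ is torsion-free, either $e=\pm1$ or $x^2=0$. In both cases \eqref{claim} holds.

By \eqref{claim} and \eqref{z} we have $x^2=z^2=\delta^2$. We now apply \Op3 twice. First we replace $\alpha_i=ex$ by $x$. Next, we have $\alpha_j\equiv y_j\equiv0\pmod{2\L}$ and $\alpha_j^2=4x^2=(2\delta)^2$, so we may replace $\alpha_j$ by $2\delta$. The $j$-th and $i$-th pairs are then $(2x,2\delta)$ and $(z,x)$.

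By \Op1 we move the first of these to position $r+1$. After this move $\L_{r+1}=\L_r+\Z(x+\delta)$ contains $x$, so we can move the second to position $r+2$. Finally, \Op4 changes the $(r+1)$-st pair into $(2z,2\delta)=(y'_{r+1},\alpha'_{r+1})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication $(1)\Rightarrow(2)$ follows from Proposition~\ref{realize} by taking the parts of degree zero. The implication $(2)\Rightarrow(3)$ follows from Lemma~\ref{model}.

For $(3)\Rightarrow(4)$ we may pass to an algebraic closure of $k$. This preserves $\A^1$-weak equivalences and does not change the two Chow rings. The Chow ring of a smooth variety is the part $\bigoplus_i H^{2i,i}$ of its motivic cohomology ring, and motivic cohomology is invariant under $\A^1$-weak equivalence \cite{MVW}.

Let $\varphi\colon H(\Sigma)\to H(\Sigma')$ be a graded ring isomorphism. Use its degree one part to identify the two lattices. Then $I(\Sigma)=I(\Sigma')$, and Proposition~\ref{factor} gives (1). By Proposition~\ref{realize} there is a graded isomorphism $R(\Sigma)\to R(\Sigma')$. It defines an isomorphism $Y(\Sigma')\to Y(\Sigma)$ that pulls $\O(\lambda)$ back to $\O(\lambda)$ for every $\lambda$. The Chow rings are generated in degree one, so this isomorphism induces $\varphi$. This proves $(4)\Rightarrow(1)$ and the last assertion.

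Now let $k$ be infinite and perfect, and write $X=X(\Sigma)_k$. The variety $X$ is covered by affine spaces, so it is $\A^1$-connected. Up to isomorphism, $\pi=\pi_1^{\A^1}(X)$ therefore does not depend on the rational base point, and (2) implies (5).

For $(5)\Rightarrow(4)$ we recover $H(\Sigma)$ from $\pi$. The Postnikov map from the $\A^1$-localization of $X$ to $B\pi$ has a simply connected homotopy fibre. If $M$ is a strictly $\A^1$-invariant sheaf, then $X$ and its $\A^1$-localization have the same cohomology with coefficients in $M$. So $H^1(B\pi,M)\to H^1(X,M)$ is bijective and $H^2(B\pi,M)\to H^2(X,M)$ is injective.

The sheaves $\mathbb G_m$ and $\mathbf K^M_2$ are strictly $\A^1$-invariant \cite{Mo}. We have $H^1(X,\mathbb G_m)=\L$ and $H^2(X,\mathbf K_2^M)=\CH^2(X)$, and the cup product is the intersection product up to sign. Hence $\L=H^1(B\pi,\mathbb G_m)$, and the kernel of $\L\otimes\L\to\CH^2(X)$ is the kernel of the cup product $\L\otimes\L\to H^2(B\pi,\mathbf K^M_2)$. This kernel determines $I(\Sigma)$, which is generated in degree two.
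\end{proof}

\begin{rema}
The classification extends to towers $X_i=\P(E_i)\to X_{i-1}$ in which each $E_i$ is only an extension of two line bundles. Bott--Samelson varieties are of this kind. Suppose inductively that the affine model $Y_{i-1}$ of a Bott system is an iterated affine space bundle over $X_{i-1}$. Then $E_i$ splits over the affine scheme $Y_{i-1}$. So the next affine model is an $\A^1$-bundle over $X_i\times_{X_{i-1}}Y_{i-1}$. Hence two such towers are $\A^1$-weakly equivalent exactly when their Chow rings are isomorphic.
\end{rema}

\section{Real and complex points}\label{sect:points}

Inside the complex points of $\Spec R(\Sigma)$, the equations $a_i^*=\bar a_i$ and $b_i^*=\bar b_i$ define a copy $K(\Sigma)$ of $(S^3)^n$. It is preserved by the compact torus $T_c\subset T(\C)$ and by complex conjugation.

The positive real part of $T(\C)$ is parametrized by the values of the characters $p_1,\dots,p_n$. Once the first $i-1$ values are fixed, the $i$-th rescales $a_i$ and $b_i$ by the same factor. So each orbit of this group in $(\C^2\setminus0)^n$ meets $(S^3)^n$ once, transversally. Thus
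\[
K(\Sigma)/T_c\longrightarrow X(\Sigma)(\C)
\]
is a diffeomorphism that commutes with conjugation.

\begin{proof}[Proof of Corollary~\ref{conj}]
Identify the two lattices by the given isomorphism. By Proposition~\ref{factor}, it suffices to realize each operation by a $T_c$-equivariant diffeomorphism $K(\Sigma')\to K(\Sigma)$ that commutes with conjugation. Such a map induces the identity of $\L$ on the second cohomology of the quotients.

The isomorphisms in the proof of Proposition~\ref{realize} are composed of permutations of variables and substitutions \eqref{subst}. The permutations restrict to the products of spheres and commute with conjugation.

In \eqref{subst}, $f$ and $g$ are homogeneous polynomials with integer coefficients in the variables of the other factors, and they have no common zero. On the product of the other spheres, put $\rho=(|f|^2+|g|^2)^{1/2}$. Replace $f,g,f^*,g^*$ by
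\[
f/\rho,\quad g/\rho,\quad \bar f/\rho,\quad \bar g/\rho .
\]
Then \eqref{subst} becomes a smooth family of unitary transformations of the remaining sphere, so it defines a diffeomorphism. This diffeomorphism is $T_c$-equivariant because the degrees are unchanged. It commutes with conjugation because $f$ and $g$ have real coefficients.
\end{proof}

Passing to fixed sets gives a diffeomorphism between the real Bott manifolds. Complex realization takes $\A^1$-weak equivalences to homotopy equivalences, which determine the cohomology ring. So Theorem~\ref{main} and Corollary~\ref{conj} also show that two complex Bott varieties are $\A^1$-weakly equivalent exactly when they are diffeomorphic.

\section{Numerical invariants}\label{sect:num}

The first Chern class of $X(\Sigma)$ is $y_1+\dots+y_n$, which \Op2 does not preserve. We use this operation to change Chern numbers within an $\A^1$-homotopy type. For $n\ge3$, consider the $n$-dimensional toric varieties
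\[
X_n^{\pm}=\P\bigl(\O(1,\pm1)\oplus\O^{\,n-2}\bigr)\longrightarrow B=\P^1\times\P^1 .
\]
Let $s_n$ denote the Milnor number, that is, the degree of the sum of the $n$-th powers of the Chern roots of the tangent bundle.

\begin{lemm}\label{pair}
Over every field, $X_n^+$ and $X_n^-$ are $\A^1$-weakly equivalent, and
\[
s_n(X_n^\pm)=\pm(n-2)(n+1).
\]
\end{lemm}

\begin{proof}
Let $Y\to B$ be the affine model of $B$. Exchanging $(a_2,b_2)$ with $(a_2^*,b_2^*)$ defines an automorphism of $Y$ that pulls $\O(1,1)$ back to $\O(1,-1)$. Hence $X_n^+\times_BY\cong X_n^-\times_BY$. These varieties are $\A^2$-bundles over $X_n^+$ and $X_n^-$, which proves the first claim.

Let $\ell=c_1(\O(1,\pm1))$, so that $\int_B\ell^2=\pm2$ and $\ell^3=0$. Let $\xi$ be the relative hyperplane class on the bundle of lines. It satisfies $(\xi+\ell)\xi^{n-2}=0$. The Chern roots of the stable tangent bundle are $\xi+\ell$, then $n-2$ copies of $\xi$, and the two roots of $B$. The $n$-th powers of the last two vanish. We compute
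\[
\xi^n=\ell^2\xi^{n-2},\qquad (\xi+\ell)^n=\Bigl(1-n+\binom n2\Bigr)\ell^2\xi^{n-2}=\binom{n-1}{2}\ell^2\xi^{n-2}.
\]
Therefore $s_n(X_n^\pm)=\pm2\bigl(\binom{n-1}2+n-2\bigr)=\pm(n-2)(n+1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hcob}]
The two ends of an $\A^1$-$h$-cobordism \cite{AM} are fibres of a smooth proper morphism over a connected open subset of $\A^1$. So they have the same Chern numbers. By Lemma~\ref{pair}, no chain of $\A^1$-$h$-cobordisms joins $X_n^+$ to $X_n^-$. For $n=3$ both are Bott varieties.
\end{proof}

The next proof follows the scheme of Kotschick~\cite{Ko}, with $\A^1$-weak equivalences in place of diffeomorphisms.

\begin{proof}[Proof of Theorem~\ref{chern}]
An $\A^1$-weak equivalence of smooth projective varieties gives an isomorphism of their motives. Chow motives embed fully faithfully in Voevodsky's category \cite[Lecture 20]{MVW}. So the two varieties have isomorphic Chow motives, and hence equal Hodge numbers. Thus each $\chi_p$ is invariant. It is a combination of Chern numbers by the Riemann--Roch theorem.

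On $(\P^1)^{n-2j}\times(\P^2)^j$, the polynomial $\sum_p\chi_pt^p$ equals $(1-t)^{n-2j}(1-t+t^2)^j$. For $0\le j\le n/2$ these polynomials vanish to different orders at $t=1$. So the $\chi_p$ span a space of dimension at least $\lfloor n/2\rfloor+1$.

Conversely, rational combinations of Chern numbers are the linear forms on $\Omega^U_{2n}\otimes\Q$. By Milnor's theorem \cite{St}, $\Omega^U_*\otimes\Q$ is the polynomial ring on any sequence of classes $\beta_m\in\Omega^U_{2m}\otimes\Q$ with $s_m(\beta_m)\neq0$. By Lemma~\ref{pair} we may take
\[
\beta_1=[\P^1],\qquad\beta_2=[\P^2],\qquad\beta_m=[X_m^+]-[X_m^-]\quad(m\ge3).
\]
A monomial that involves some $\beta_m$ with $m\ge3$ is a linear combination of differences $[X_m^+\times Z]-[X_m^-\times Z]$ with $Z$ smooth and projective. The two varieties in each difference are $\A^1$-weakly equivalent, so an invariant linear form vanishes on such a monomial. An invariant form is therefore determined by its values on the $\lfloor n/2\rfloor+1$ monomials $\beta_1^{n-2j}\beta_2^j$. Comparing dimensions, the invariant forms are exactly the linear combinations of the $\chi_p$.
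\end{proof}

\end{document}
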